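\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\T{\mathrm{T}}
\def\Ric{\mathrm{Ric}}
\def\Hess{\operatorname{Hess}}
\def\grad{\operatorname{grad}}
\def\di{\mathrm{d}}
\def\R{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}

\begin{document}

\title{Metrics with harmonic Weyl tensor on conformal products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a metric with harmonic Weyl tensor on a conformal product of two manifolds of dimension at least $2$ is conformal to a product metric, unless both factors contain open sets conformal to cylinders over Einstein manifolds. Neither compactness nor an assumption on the Lee form is needed. The exception does occur, even on compact manifolds, but not for metrics with harmonic curvature whose Ricci tensor preserves the factors.
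\end{abstract}
\maketitle

\section{Introduction}

Two conformal manifolds $(M_1,c_1)$ and $(M_2,c_2)$ determine a whole family of conformal classes on $M=M_1\times M_2$. These are the {\em conformal product structures}
$$c=[e^{2a}g_1+e^{2b}g_2],\qquad g_i\in c_i,\quad a,b\in C^\infty(M).$$
Each of them has a unique {\em adapted} Weyl connection, for which $\T M_1$ and $\T M_2$ are parallel. By a theorem of Belgun and Moroianu \cite[Thm. 4.3]{bm}, every Weyl connection with reducible holonomy arises locally in this way. The adapted connection is closed exactly when $c=[h_1+h_2]$ for some metrics $h_i\in c_i$. One would like to know which curvature conditions on a metric $g\in c$ force this to happen.

For Einstein metrics, the study of such products goes back to Wong \cite{w}. Moroianu and Pilca \cite[Thm. 1.1]{mp1} proved that $c=[h_1+h_2]$ if the factors are compact, $g$ is Einstein, and the restriction to $\T M_2$ of the Lee form of the adapted connection is parallel along $\T M_1$. In \cite{mp2} they extended this to compact manifolds which are conformal products only locally, keeping the assumption on the Lee form. That assumption was removed by Jiang \cite{j} for metrics of constant curvature, and by Lee \cite{l} for Einstein metrics when both factors are surfaces.

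In this paper we replace the Einstein equation by the much weaker condition $\delta W=0$, where $W$ is the Weyl tensor. The answer then depends on the factors. We call a conformal manifold {\em cylindrical} at a point if some neighborhood of that point is conformal to a product $(I\times H,\di s^2+k)$, where $I$ is an interval and $\Ric^k=\Lambda k$ for a constant $\Lambda$. Cylindrical points are rare in dimension at least $3$. In dimensions $3$ and $4$ the manifold is conformally flat near such a point, and in general $\partial_s\lrcorner W=0$ there. For instance, an irreducible symmetric space of non-constant curvature is nowhere cylindrical. Our main result is the following:

\begin{thm}\label{main}
Let $(M_1,c_1)$ and $(M_2,c_2)$ be connected conformal manifolds of dimensions $n_1,n_2\ge2$, let $c$ be a conformal product structure on $M_1\times M_2$, and let $g\in c$ have harmonic Weyl tensor. Then there exist metrics $h_i\in c_i$ with $c=[h_1+h_2]$ in each of the following cases:
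\begin{enumerate}
\item[a)] one of the factors is nowhere cylindrical;
\item[b)] one factor is a compact surface with $\chi\le0$, or both factors are surfaces;
\item[c)] the Lee form of the adapted connection with respect to $g$ vanishes on one factor;
\item[d)] $g$ has constant scalar curvature and $\Ric^g(\T M_1,\T M_2)=0$.
\end{enumerate}
\end{thm}

Einstein metrics satisfy d). For $n_1,n_2\ge2$, Theorem \ref{main} therefore contains \cite[Thm. 1.1]{mp1}, with no compactness and no assumption on the Lee form. It rests on the following description of the exceptions.

\begin{thm}\label{structure}
Let $n_1,n_2\ge2$, and let $g$ be a conformal product metric with harmonic Weyl tensor. Assume that the open set $\Omega$ where the Lee form of the adapted connection is not closed is non-empty. Then $n_1+n_2\ge5$, and near each point of a dense open subset of $\Omega$,
\begin{equation}\label{normal}
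g=e^{2a(s,t)}(\di s^2+k_1)+e^{2b(s,t)}(\di t^2+k_2),\qquad \Ric^{k_i}=\Lambda_ik_i .
\end{equation}
Here $\di s^2+k_1\in c_1$, $\di t^2+k_2\in c_2$, the $\Lambda_i$ are constants, and $a_t$, $b_s$, $(b-a)_{st}$ do not vanish.
\end{thm}

In particular $g$ is there a doubly warped product over a surface. The condition on the factors is optimal:

\begin{thm}\label{examples}
Let $(H_i,k_i)$, $i=1,2$, have dimension $n_i-1\ge1$ and satisfy $\Ric^{k_i}=\Lambda_ik_i$ with $\Lambda_i$ constant.
\begin{enumerate}
\item[a)] If $n_1+n_2\ge5$, then for some interval $I$ the manifold $(I\times H_1)\times(I\times H_2)$ carries a metric \eqref{normal} with harmonic Weyl tensor and non-closed adapted connection.
\item[b)] If $\Lambda_1\Lambda_2(\Lambda_1+\Lambda_2)>0$, the same holds on $(S^1\times H_1)\times(S^1\times H_2)$.
\end{enumerate}
\end{thm}

Thus, for $n_1,n_2\ge2$ and $n_1+n_2\ge5$, some open subset of $M_1\times M_2$ carries a non-closed conformal product with harmonic Weyl tensor {\em if and only if} both factors have cylindrical points. Taking round spheres in b) gives compact examples for all $n_1,n_2\ge3$.

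Some parts of these results have precedents. For two surfaces, Theorem \ref{main} belongs to the circle of the Riemannian Goldberg--Sachs theorem, cf. \cite{ag,l}. Case c) says that twisted products with $\delta W=0$ are warped products. This was known under the assumption $\Ric^g(\T M_1,\T M_2)=0$ \cite{fgku}, and under the assumption $W=0$, cf. \cite[\S4.1]{bgv}. The idea of differentiating an equation on one factor along the other is taken from \cite{mp1}. The compact examples are in the spirit of Derdzi\'nski's periodic warped products \cite{d}.

We do not classify all the metrics \eqref{normal} with $\delta W=0$. In particular, when both factors have cylindrical points, we do not know whether constant scalar curvature alone, or the Lee form assumption of \cite{mp1} alone, implies closedness. Factors of dimension one behave differently (see Remark \ref{rankone}) and are not treated here.

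\section{Preliminaries}

\subsection{Conformal product metrics}
Throughout the paper, $g=e^{2a}g_1+e^{2b}g_2$ and
$$f:=b-a,\qquad p:=n_1-1\ge1,\qquad q:=n_2-1\ge1,\qquad n:=n_1+n_2,\qquad N:=p+q=n-2.$$
A function on $M_1$ can be moved from $a$ into $g_1$ without changing $g$, and similarly for $b$ and $g_2$. We call this a {\em change of gauge}. Exchanging the factors exchanges $a,b$ and $p,q$, and replaces $f$ by $-f$.

Write $\di=\di_1+\di_2$ according to the factors. The Lee form of the adapted connection is $-\di_1b-\di_2a$, so $\Omega=\{\di_1\di_2f\ne0\}$. If $\Omega$ is empty, then $f=\varphi_1+\varphi_2$ with $\varphi_i\in C^\infty(M_i)$ by \cite[Lemma 2.1]{mp1}, and $c=[e^{-2\varphi_1}g_1+e^{2\varphi_2}g_2]$.

Let $X,Y$ be vector fields on $M_1$ and $Z$ a vector field on $M_2$. A dot denotes the derivative along $Z$. The Levi-Civita connection $\nabla$ of $g$ satisfies \cite[Lemma 2.4]{mp1}
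\begin{equation}\label{LC}
\begin{split}
\nabla_XY&=\nabla^{g_1}_XY+X(a)Y+Y(a)X-g(X,Y)\grad^g a,\\
\nabla_XZ&=\nabla_ZX=X(b)Z+\dot aX .
\end{split}
\end{equation}

In formulas for tensors on $\T M_1$, the symbols $\di$ and $\Hess$ refer to $(M_1,g_1)$, the point of $M_2$ being a parameter, and $\omega\cdot\omega':=\frac12(\omega\otimes\omega'+\omega'\otimes\omega)$. For a $1$-form $\omega$ and a symmetric bilinear form $A$ we put
\begin{align*}
(\omega\wedge A)(X,Y,V)&:=\omega(X)A(Y,V)-\omega(Y)A(X,V),\\
(\di^{g_1}A)(X,Y,V)&:=(\nabla^{g_1}_XA)(Y,V)-(\nabla^{g_1}_YA)(X,V).
\end{align*}
The sign $\equiv$ means equality modulo multiples of $g_1$ for bilinear forms, and modulo tensors $\omega\wedge g_1$ for trilinear forms. Since $n_1\ge2$, a bilinear form of rank one is never $\equiv0$.

By \cite[Lemma 2.6]{mp1}, the $1$-form $K:=\Ric^g(\cdot,Z)|_{\T M_1}$ and the restriction of $\Ric^g$ to $\T M_1$ are given by
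\begin{gather}
K=-p\,\di\dot a-q\,\di\dot b+N\dot a\,\di b,\label{K}\\
\Ric^g\equiv\rho:=\Ric^{g_1}-(p-1)(\Hess a-\di a^2)-(q+1)(\Hess b+\di b^2-2\,\di a\cdot\di b).\label{rho}
\end{gather}
(The last coefficient in \eqref{K} is printed as $2-n$ in the arXiv version of \cite{mp1}. The proof given there yields $n-2$, as does \cite{l}.)

\subsection{The Cotton tensor}
Let $S:=\Ric^g-\frac{\mathrm{Scal}^g}{2(n-1)}g$ and
$$C(X,Y,V):=(\nabla_XS)(Y,V)-(\nabla_YS)(X,V).$$
The tensor $C$ is trace-free. Since $n\ge4$, the Weyl tensor is harmonic if and only if $C=0$, see \cite[Ch. 16]{besse}.

\begin{lemma}\label{cotton}
The bilinear form $C(\cdot,Z,\cdot)$ on $\T M_1$ satisfies
\begin{equation}\label{skew}
C(X,Z,Y)-C(Y,Z,X)=-q\,(\di\dot f\wedge\di b)(X,Y),
\end{equation}
and its symmetric part is, modulo $g_1$,
\begin{equation}\label{sym}
\Hess\dot f+\di\dot f\cdot(2\,\di f+q\,\di b)+\dot a\left[\Ric^{g_1}+(p-1)(\Hess f+\di f^2)\right].
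\end{equation}
Moreover, the restriction of $C$ to $\T M_1$ satisfies
\begin{equation}\label{third}
C\equiv e^a\,\di^{g_1}(e^{-a}\rho).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LC}, we have modulo multiples of $g_1(X,Y)$:
\begin{align*}
(\nabla_XS)(Z,Y)&\equiv(\nabla^{g_1}_XK)(Y)-X(a+b)K(Y)-Y(a)K(X)-\dot a\rho(X,Y),\\
(\nabla_ZS)(X,Y)&\equiv\dot\rho(X,Y)-X(b)K(Y)-Y(b)K(X)-2\dot a\rho(X,Y).
\end{align*}
Hence $C(\cdot,Z,\cdot)\equiv\nabla^{g_1}K-2\,\di a\cdot K+K\otimes\di b-\dot\rho+\dot a\rho$. Antisymmetrizing and using \eqref{K} gives $\di K+K\wedge\di b=-q\,\di\dot f\wedge\di b$. The symmetric part is the sum of $K\cdot(\di b-2\,\di a)+\dot a\rho$ and of
\begin{align*}
\mathrm{Sym}\,\nabla^{g_1}K&=-p\Hess\dot a-q\Hess\dot b+N(\di\dot a\cdot\di b+\dot a\Hess b),\\
-\dot\rho&=(p-1)(\Hess\dot a-2\,\di a\cdot\di\dot a)+(q+1)(\Hess\dot b+2\,\di f\cdot\di\dot b-2\,\di\dot a\cdot\di b).
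\end{align*}
This sum equals
$$\Hess\dot f+\di\dot f\cdot((q+2)\di b-2\,\di a)+\dot a\left[\rho+N(\Hess b+\di b^2-2\,\di a\cdot\di b)\right],$$
which is \eqref{sym}. Finally, the first formula in \eqref{LC} gives $C\equiv\di^{g_1}\rho-\di a\wedge\rho$ on $\T M_1$.
\end{proof}

Lee \cite{l} obtained the relation $\di\dot f\wedge\di b=0$ from the assumption $K=0$ instead of $C=0$.

\subsection{Doubly warped products over a surface}
Let $g$ be of the form \eqref{normal}, and let $B$ be the $(s,t)$-surface with the metric $g_B=e^{2a}\di s^2+e^{2b}\di t^2$. Then
$$S=S_B+\tau_1e^{2a}k_1+\tau_2e^{2b}k_2,$$
where $S_B$ is a symmetric tensor on $B$ and $\tau_1,\tau_2$ are functions on $B$. Define $1$-forms $\gamma_0,\gamma_1,\gamma_2$ on $B$ by
$$\di^{g_B}S_B=\gamma_0\wedge g_B,\qquad e^a\gamma_1=\di(e^a\tau_1)-S_B(\grad e^a,\cdot),\qquad e^b\gamma_2=\di(e^b\tau_2)-S_B(\grad e^b,\cdot).$$
We also put
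$$G:=f_{st},\qquad \zeta_1:=(p-1)(f_s^2+f_{ss})-\Lambda_1,\qquad\zeta_2:=(q-1)(f_t^2-f_{tt})-\Lambda_2 .$$

\begin{lemma}\label{warped}
One has $\gamma_0+p\gamma_1+q\gamma_2=0$, and $C=0$ if and only if all the $\gamma_i$ vanish. The conditions $\gamma_0(\partial_t)=\gamma_1(\partial_t)$ and $\gamma_0(\partial_s)=\gamma_2(\partial_s)$ are respectively equivalent to
\begin{align}
G_s&=-(2f_s+qb_s)G-a_t\zeta_1,\label{one}\\
G_t&=(2f_t-pa_t)G+b_s\zeta_2.\label{two}
\end{align}
\end{lemma}

\begin{proof}
By the formulas for the connection of a warped product, the only components of $C$ which can be non-zero are $C|_{\T B}=\gamma_0\wedge g_B$ and
$$C(X,V,V')=-C(V,X,V')=\gamma_i(X)g(V,V'),\qquad X\in\T B,\quad V,V'\in\T H_i.$$
The first two claims follow, since $C$ is trace-free. We also see that
$$C(\cdot,\partial_t,\cdot)\equiv e^{2a}(\gamma_1-\gamma_0)(\partial_t)\,\di s^2\quad\text{on }\T M_1.$$
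Comparing with \eqref{sym}, where $\Hess s=0$ and $\Ric^{g_1}\equiv-\Lambda_1\di s^2$, gives \eqref{one}. Equation \eqref{two} follows by symmetry.
\end{proof}

Equations \eqref{one} and \eqref{two} imply, respectively,
\begin{equation}\label{zeta}
\partial_t\zeta_1=-(p-1)(qb_sG+a_t\zeta_1),\qquad \partial_s\zeta_2=(q-1)(pa_tG-b_s\zeta_2).
\end{equation}

\section{Main Results}

In this section we assume that $C=0$ and prove Theorems \ref{structure} and \ref{main}. The lemmas are local. To {\em shrink} means to pass to a smaller non-empty product of connected open sets.

We say that $g$ is {\em reduced} if $a$ and $b$ depend only on a function $s$ on $M_1$ and a function $t$ on $M_2$, both without critical points, and $G=f_{st}$ does not vanish.

\begin{lemma}\label{cylinder}
Assume that $g$ is reduced and that $a_t$ does not vanish. After shrinking, reparametrizing $s$ and changing the gauge by a function of $s$, one has $g_1=\di s^2+k_1$, where $\Ric^{k_1}=\Lambda_1k_1$ with $\Lambda_1$ constant, and \eqref{one} holds.
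\end{lemma}

\begin{proof}
Take $Z$ with $Z(t)=1$ in \eqref{sym} and divide by $a_t$. We get
\begin{equation}\label{ml}
\Ric^{g_1}+m\Hess s+l\,\di s^2\equiv0,
\end{equation}
where
$$m:=\frac G{a_t}+(p-1)f_s,\qquad l:=\frac{G_s+(2f_s+qb_s)G}{a_t}+(p-1)(f_{ss}+f_s^2).$$
We claim that, after shrinking and possibly changing the gauge,
\begin{equation}\label{claim}
\Hess s\equiv\nu\,\di s^2\quad\text{for a function }\nu\text{ of }s.
\end{equation}

{\bf Case 1.} If $p=1$, then $\Ric^{g_1}\equiv0$ and $m\ne0$. We take $\nu=-l/m$, for a fixed value of $t$.

{\bf Case 2.} If $m_t\ne0$ somewhere, we differentiate \eqref{ml} in $t$ and take $\nu=-l_t/m_t$, for a fixed value of $t$.

{\bf Case 3.} Assume that $p\ge2$ and $m_t=0$. Replacing $g_1$ by $e^{2\varphi(s)}g_1$ adds $(p-1)\varphi'$ to $m$, so we may assume that $m=0$. Then $\Ric^{g_1}\equiv-l\,\di s^2$, and $l$ depends only on $s$.

Put $w:=f_s$ and $\alpha:=b_s$. The relation $m=0$ reads $w_t=G=-(p-1)a_tw$, so $w\ne0$. Substituting it in the definition of $l$ gives
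$$l\,a_t=-(p-1)w\big(a_{st}+a_t(w+q\alpha)\big).$$
Since $a_{st}=\alpha_t-w_t$, this is equivalent to
\begin{equation}\label{ode}
(p-1)w\,\frac{\alpha_t}{w_t}=pw+q\alpha+\frac{l}{(p-1)w}.
\end{equation}

We now use \eqref{third}. With $\Phi:=(p-1)a+(q+1)b$ we have
$$-\rho\equiv\Phi_s\Hess s+\left[l+\Phi_{ss}-(p-1)a_s^2+(q+1)(b_s^2-2a_sb_s)\right]\di s^2 .$$
As $\di^{g_1}(\di s^2)=-\di s\wedge\Hess s$ and $\Phi_s=N\alpha-(p-1)w$, the vanishing of \eqref{third} becomes
$$\big(l+(q+1)\alpha w\big)\,\di s\wedge\Hess s\equiv\big(N\alpha-(p-1)w\big)\,\di^{g_1}\Hess s .$$
The two tensors in this formula do not depend on $t$. Suppose that $\di s\wedge\Hess s\not\equiv0$ at some point of $M_1$, and fix this point. Then there is a constant $\kappa$ such that
$$l+(q+1)\alpha w=\kappa\big(N\alpha-(p-1)w\big)\qquad\text{for all }t.$$
As $t$ varies, $w$ ranges over an interval, and $\alpha$ is a rational function of $w$ which is bounded at infinity. Then \eqref{ode} is an identity between rational functions of $w$. As $w\to\infty$ its left-hand side tends to $0$, while its right-hand side is unbounded. This is a contradiction.

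Hence $\di s\wedge\Hess s=\omega\wedge g_1$ for some $1$-form $\omega$. The kernel of $\di s$ has dimension $p\ge2$, and evaluating on it shows that $\omega=\mu\,\di s$ for a function $\mu$. Therefore
$$\Hess s=\mu g_1+\nu\,\di s^2$$
for a function $\nu$ on $M_1$. Then $\di|\di s|^2=2(\mu+\nu|\di s|^2)\di s$, so $|\di s|^2$ and $\mu+\nu|\di s|^2$ are functions of $s$. On $\ker\di s$, the identity
$$\mathrm{div}\Hess s=\di\,\mathrm{tr}\Hess s+\Ric^{g_1}(\grad s,\cdot)$$
reduces to $\di\mu=p\,\di\mu$. So $\mu$ and $\nu$ are functions of $s$, which proves \eqref{claim}.

\smallskip
By \eqref{claim}, we can reparametrize $s$ so that $\Hess s\equiv0$. By Brinkmann's lemma \cite{br}, a metric admitting such a function without critical points is locally of the form $\di\sigma^2+\varphi(\sigma)^2k_1$, with $s$ a function of $\sigma$. After another change of gauge and of $s$, we have $g_1=\di s^2+k_1$. Now \eqref{ml} says that $\Ric^{k_1}=l\,k_1$. The left-hand side is independent of $(s,t)$, so $l$ is a constant $\Lambda_1$. The equation $l=\Lambda_1$ is \eqref{one}.
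\end{proof}

\begin{lemma}\label{twisted}
Neither $\di_2a$ nor $\di_1b$ vanishes on a non-empty open subset of $\Omega$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $\di_2a=0$ on such a subset. After shrinking and changing the gauge we have $a=0$, $f=b$ and $\di_1b\ne0$. By \eqref{skew}, the line spanned by $\di_1b$ does not depend on the point of $M_2$. So $b$ depends on $M_1$ only through a function $s$ without critical points. With $\alpha:=b_s$, the vanishing of \eqref{sym} reads
$$Z(\alpha)\Hess s+Z\Big(\alpha_s+\frac{q+2}2\alpha^2\Big)\di s^2\equiv0 .$$
Choosing $Z$ with $Z(\alpha)\ne0$ gives \eqref{claim}, so we may reparametrize $s$ to get $\Hess s\equiv0$. It follows that
\begin{equation}\label{riccati}
\alpha_s+\frac{q+2}2\alpha^2=\mu(s)
\end{equation}
for some function $\mu$. By uniqueness for this equation, $\alpha$ depends only on $s$ and on $t:=\alpha(s_0,\cdot)$, for a fixed $s_0$. After moving $b(s_0,\cdot)$ into $g_2$, the metric is reduced.

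Lemma \ref{cylinder}, applied to the second factor, gives \eqref{two}. Together with \eqref{riccati} and \eqref{zeta}, we have
$$G=\alpha_t,\qquad G_s=-(q+2)\alpha G,\qquad G_t=2f_tG+\alpha\zeta_2,\qquad\partial_s\zeta_2=-(q-1)\alpha\zeta_2 .$$
The relation $G_{st}=G_{ts}$ then becomes
$$(q+4)G^2=-\zeta_2\psi,\qquad\text{where}\quad\psi:=\alpha_s+3\alpha^2=\mu+\frac{4-q}2\alpha^2 .$$
In particular $\psi\ne0$. Taking logarithmic derivatives in $s$ yields $\psi_s=-(q+5)\alpha\psi$. By \eqref{riccati}, this means that
$$\mu'+9\mu\alpha+\frac32(4-q)\alpha^3=0 .$$
For fixed $s$, the function $\alpha$ ranges over an interval. Hence $\mu=0$ and $q=4$, contradicting $\psi\ne0$.
\end{proof}

\begin{lemma}\label{reduction}
Near a point of $\Omega$ where $\di_1b\ne0$ and $\di_2a\ne0$, the metric $g$ is reduced in a suitable gauge.
\end{lemma}

\begin{proof}
By \eqref{skew} and its analogue on $M_2$, there is a nowhere vanishing function $\varphi$ such that
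\begin{equation}\label{rank}
\di\dot f=\varphi\,\dot a\,\di b\qquad\text{for every }Z.
\end{equation}
At a point where $\dot a=0$, we get $\di\dot f=0$ and $\Hess\dot f=\varphi\,\di\dot a\otimes\di b$. By \eqref{sym} this form of rank at most one is $\equiv0$, so $\di\dot a=0$ at that point. In other words, the derivative of $\di_2a$ along any vector tangent to $M_1$ vanishes on $\ker\di_2a$.

The line spanned by $\di_2a$ is thus independent of the point of $M_1$, and $a$ depends on $M_2$ only through a function $t$ without critical points. Similarly, $b$ depends on $M_1$ only through a function $s$.

If $Z(t)=0$, then $\dot a=0$, and $\di\dot b=0$ by \eqref{rank}. Hence, for fixed $z_1\in M_1$, the function $b-b(z_1,\cdot)$ depends only on $s$ and $t$. We move $b(z_1,\cdot)$ into $g_2$ and treat $a$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{twisted}, the points at which $\di_1b\ne0$ and $\di_2a\ne0$ are dense in $\Omega$. By Lemma \ref{reduction}, and Lemma \ref{cylinder} applied to both factors, every non-empty open subset of $\Omega$ contains an open set on which $g$ has the form \eqref{normal} with the stated properties.

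If $p=q=1$, then $\zeta_1=\zeta_2=0$. Computing $(\log|G|)_{st}$ from \eqref{one} and from \eqref{two} gives $-2G-b_{st}=2G-a_{st}$. This means $5G=0$, which is impossible. Hence $n\ge5$.
\end{proof}

Case d) of Theorem \ref{main} needs one more argument.

\begin{lemma}\label{key}
A metric \eqref{normal} as in Theorem \ref{structure} cannot have both constant scalar curvature and $\Ric^g(\partial_s,\partial_t)=0$.
\end{lemma}

\begin{proof}
Assume that it has both properties. Recall that $N\ge3$, and put $\alpha:=b_s$, $\beta:=a_t$. By \eqref{K} and $\alpha_t-\beta_s=G$,
\begin{equation}\label{mixed}
\alpha_t=\alpha\beta+\frac pNG,\qquad\beta_s=\alpha\beta-\frac qNG .
\end{equation}

Take the exterior derivative of $\di(e^a\tau_1)=S_B(\grad e^a,\cdot)$ and use $\gamma_0=0$. This shows that $S_B$ commutes with the $g_B$-Hessian of $e^a$. The entry of this Hessian on $(\partial_s,\partial_t)$ is $e^a(\beta_s-\alpha\beta)\ne0$, whereas $S_B$ is diagonal. Hence $S_B=\tau g_B$, and $\tau$ is constant because $\gamma_0=0$. The equations $\gamma_1=\gamma_2=0$ now give
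$$\tau_1=\tau+\kappa_1e^{-a},\qquad\tau_2=\tau+\kappa_2e^{-b},$$
with constants $\kappa_1,\kappa_2$. Comparing with \eqref{rho} we obtain
\begin{equation}\label{E1}
\Phi_{ss}-(p-1)a_s^2+(q+1)(b_s^2-2a_sb_s)+\Lambda_1=\kappa_1e^a,
\end{equation}
where $\Phi=(p-1)a+(q+1)b$ as before. Since $S$ has constant trace, $p\kappa_1e^{-a}+q\kappa_2e^{-b}$ is constant. Neither $a$ nor $b$ is constant, so there are two cases.

{\bf Case 1:} $\kappa_1\kappa_2\ne0$. The functions $x:=e^{-a}$ and $y:=e^{-b}$ satisfy $y=\lambda x+\mu$ for constants $\lambda\ne0$ and $\mu$. Moreover $\mu\ne0$, since $f$ is not constant. Put $D:=N\lambda x+p\mu$, and shrink so that $D\ne0$.

We have $(pa+qb)_s=-Dx_s/(xy)$. The equation $(pa+qb)_{st}=Na_tb_s$ therefore says that $\sigma:=D^2x_s/(xy)$ depends only on $s$. Note that $\sigma\neq0$, because $b_s\ne0$. We get
$$a_s=-\frac{\sigma y}{D^2},\qquad b_s=-\frac{\sigma\lambda x}{D^2},\qquad\Phi_s=-\frac{\sigma(D-\mu)}{D^2},\qquad D_s=\frac{N\lambda\sigma xy}{D^2}.$$
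For fixed $s$, the function $x$ ranges over an interval, so \eqref{E1} is an identity between rational functions of $x$. At the zero of $D$ one has $xy=-pq\mu^2/(N^2\lambda)\ne0$. The term $-2N\lambda\mu\sigma^2xy/D^5$ of $\Phi_{ss}$ thus has a pole of order $5$ there, while all other terms have poles of order at most $4$. This is a contradiction.

{\bf Case 2:} $\kappa_1=\kappa_2=0$. We introduce
$$\xi:=\frac G{N\alpha\beta},\quad U:=\frac{\alpha_s+2f_s\alpha}{\alpha^2},\quad V:=\frac{\beta_t-2f_t\beta}{\beta^2},\quad\cD_1:=\frac1\alpha\partial_s,\quad\cD_2:=\frac1\beta\partial_t .$$
Equation \eqref{E1} and its analogue read $\zeta_1=N\alpha^2(U-1)$ and $\zeta_2=N\beta^2(V-1)$. From \eqref{one}, \eqref{two}, \eqref{zeta} and \eqref{mixed} we obtain
\begin{equation}\label{system}
\begin{split}
\cD_1\xi&=(1-\xi)(1-q\xi)-(1+\xi)U,\\
\cD_2\xi&=(1-\xi)V-(1+\xi)(1+p\xi),\\
\cD_2U&=-(p+1+2p\xi)(U-1)-(p-1)q\xi,\\
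\cD_1V&=-(q+1-2q\xi)(V-1)+(q-1)p\xi .
\end{split}
\end{equation}
By \eqref{mixed}, the vector field
\begin{equation}\label{comm}
\cR:=[\cD_1,\cD_2]-(1+p\xi)\cD_1+(1-q\xi)\cD_2
\end{equation}
vanishes. On the other hand, substituting \eqref{system} gives
\begin{equation}\label{UV}
\cR\xi=2\big(UV-E(\xi)\big),\qquad E(\xi):=(1-q\xi)(1+p\xi)-2N\xi^2 .
\end{equation}
Hence $UV=E(\xi)$.

If $\xi$ were constant, the first two equations of \eqref{system} would give $\xi\ne\pm1$ and $UV=(1-q\xi)(1+p\xi)$. Then $\xi=0$, contradicting $G\ne0$. So, after shrinking, $\di\xi\ne0$ and $E(\xi)\ne0$.

We now set $V=E(\xi)/U$ and regard $\cD_1,\cD_2$ as rational vector fields in the $(\xi,U)$-plane. They are defined by \eqref{system} together with
$$\cD_1U=\frac UE\big(E'\,\cD_1\xi-U\,\cD_1V\big).$$
Define $\cR$ on this plane by \eqref{comm}. Then $\cR\xi=0$ by \eqref{UV}, and the function $R:=\cR U$ vanishes on the image of the map $(\xi,U)$.

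Each of $\cD_1\xi$, $U\cD_2\xi$, $\cD_2U$ and $U^{-1}\cD_1U$ is affine in $U$. It follows that $R$ is a polynomial of degree at most $2$ in $U$, with coefficients in $\R[\xi,1/E]$. We only need its lowest order terms at the point $o=(0,1)$.

Use the coordinates $\xi$ and $\omega:=U-1+q\xi$, and denote by $O_3$ terms of order at least $3$ at $o$. Then
$$V=1+p\xi-\omega+\Theta+O_3,\qquad\Theta:=\omega^2-N\xi\omega-2N\xi^2 .$$
Both vector fields vanish at $o$, and they have the same linear part $L$:
$$L\xi=-2\xi-\omega,\qquad L\omega=-(N+1)\omega .$$
More precisely, \eqref{system} gives
\begin{align*}
\cD_1\omega&=-(N+1)\omega+(q+1)\Theta+(2q-p)\xi\omega+L\Theta+O_3,\\
\cD_2\omega&=-(N+1)\omega+q\Theta+(q-2p)\xi\omega+O_3 .
\end{align*}
Thus $(\cD_1-\cD_2)\omega=\Psi+O_3$, where $\Psi:=-(N+1)\omega^2+N(N+7)\xi\omega+6N\xi^2$. Consequently
\begin{equation}\label{R2}
\begin{split}
R=\cR\omega&=-(N+2)\Psi-L\Psi+N(N+1)\xi\omega+O_3\\
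&=2N\left[3\omega^2+(N+10)\xi\omega-3(N-2)\xi^2\right]+O_3 .
\end{split}
\end{equation}
Since $R$ is quadratic in $U$, this implies $R(0,U)=6N(U-1)^2$.

After shrinking, the image of $(\xi,U)$ is an arc in an irreducible component $\Gamma$ of the complex curve $R=0$, and $\xi$ is not constant on $\Gamma$. The field $\cD_1$ is tangent to this arc, hence to $\Gamma$ wherever it is defined. Both roots $U$ of $R$ tend to $1$ as $\xi\to0$, so $\Gamma$ passes through $o$.

The quadratic form in \eqref{R2} has two distinct factors. Therefore $\Gamma$ has a smooth branch $\omega=\kappa\xi+O(\xi^2)$ with
$$3\kappa^2+(N+10)\kappa-3(N-2)=0 .$$
The tangency of $\cD_1$ to this branch gives $(N+1)\kappa=\kappa(2+\kappa)$, so $\kappa=0$ or $\kappa=N-1$. For these two values the left-hand side above equals $-3(N-2)$ and $4N^2-1$. Neither is zero, as $N\ge3$. This contradiction proves the lemma.
\end{proof}

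\begin{proof}[Proof of Theorem \ref{main}]
We have to show that $\Omega$ is empty. In cases a) and c), and when both factors are surfaces, this follows from Theorem \ref{structure}. In case d) it follows from Theorem \ref{structure} and Lemma \ref{key}.

It remains to consider the case where $M_1$, say, is a compact surface with $\chi(M_1)\le0$. Fix a point of $M_2$ and a vector $Z$ at that point. Since $p=1$, the vanishing of \eqref{sym} says that $e^{2f+qb}\grad^{g_1}\dot f$ is a conformal vector field on $M_1$. It vanishes at a maximum point of $\dot f$. On the orientation cover it is holomorphic, so either it is identically zero or all its zeros are isolated and have positive index. By the Poincar\'e--Hopf theorem it is identically zero. Hence $\di_1\di_2f=0$.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Theorem \ref{examples}]
We look for metrics \eqref{normal} in which $a$ and $b$ are functions of $r:=s+t$. In this case
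$$g_B=(e^{2a}+e^{2b})\,\di\vartheta^2+\frac{e^{2a+2b}}{e^{2a}+e^{2b}}\,\di r^2,\qquad\di\vartheta:=\di s-\frac{e^{2b}}{e^{2a}+e^{2b}}\,\di r .$$
The reflections $\vartheta\mapsto\vartheta_0-\vartheta$ are local isometries of $g$, so the forms $\gamma_i$ are multiples of $\di r$. By Lemma \ref{warped}, Equations \eqref{one} and \eqref{two} then imply $\gamma_0=\gamma_1=\gamma_2$, and the trace relation gives $C=0$. It is thus enough to solve these two equations.

With $v:=f'$ we have $G=v'$ and $b'=a'+v$. Equation \eqref{one} reads
\begin{equation}\label{ode1}
v''=-\big((q+2)v+qa'\big)v'-a'\big((p-1)(v'+v^2)-\Lambda_1\big).
\end{equation}
Given \eqref{ode1}, Equation \eqref{two} is equivalent to
\begin{equation}\label{ode2}
a'\big((n-4)v^2-\Lambda_1-\Lambda_2\big)=-v\big(5v'+(q-1)v^2-\Lambda_2\big).
\end{equation}
Where $(n-4)v^2\ne\Lambda_1+\Lambda_2$, we solve \eqref{ode2} for $a'$. Then \eqref{ode1} becomes a smooth equation $v''=F(v,v')$. Each of its solutions determines $f$, $a$ and $b$ by integration.

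a) If $n\ge5$, we can choose initial values with $(n-4)v(0)^2\ne\Lambda_1+\Lambda_2$ and $v'(0)\ne0$. The resulting metric has $C=0$ and $G\ne0$ near $s=t=0$.

b) Here $\Lambda_1+\Lambda_2\ne0$, so $F$ is defined near the origin. Its linearization there is
$$v''=-\lambda^2v,\qquad\lambda^2:=\frac{\Lambda_1\Lambda_2}{\Lambda_1+\Lambda_2}>0 .$$
Both $a'$ and $F$ change sign under $(v,v')\mapsto(-v,v')$. By uniqueness, every solution is odd about each of its zeros.

Let $v$ be the solution with $v(0)=0$ and $v'(0)=\varepsilon$. As $\varepsilon\to0$, the function $v/\varepsilon$ converges to $\lambda^{-1}\sin\lambda r$ on compact intervals. So for small $\varepsilon\ne0$ the solution has a zero $\ell/2$ close to $\pi/\lambda$. Being odd about $0$ and about $\ell/2$, it is defined on $\R$ and is $\ell$-periodic.

The functions $f'=v$ and $a'$ are odd and $\ell$-periodic, so $f$, $a$ and $b$ are $\ell$-periodic. The metric \eqref{normal} therefore descends to $(\R/\ell\mathbb Z\times H_1)\times(\R/\ell\mathbb Z\times H_2)$. Its adapted connection is not closed, since $G=\varepsilon$ at $r=0$.
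\end{proof}

\begin{remark}\label{rankone}
The assumption $n_1,n_2\ge2$ cannot be dropped from Theorem \ref{main}. Let $g_0$ be the round metric on $S^{n-1}$, $n\ge4$, let $z$ be the restriction of a unit linear form, and put $\varphi:=2+z\cos s$ on $S^1\times S^{n-1}$. The Hessian of $\varphi$ along each sphere is a multiple of $g_0$, so the Weyl tensor of $\varphi^2\di s^2+g_0$ vanishes. Hence $g=\di s^2+\varphi^{-2}g_0$ has harmonic Weyl tensor and satisfies condition c). However, $\di_1\di_2\log\varphi\ne0$.
\end{remark}

\end{document}
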